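\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Z}{\textup{Z}}
\newcommand{\U}{\textup{U}}
\newcommand{\V}{\textup{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
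\newcommand{\E}{\mathcal{E}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Rank and exponent of the abelianized unit group]{Rank and exponent of the abelianized unit group of an integral group ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be the group of normalized units of the integral group ring of a finite group $G$. We show that the rank of $V/V'$ can exceed the rank of the center of $V$ only through simple components of $\QQ G$ which become $\M_2(\CC)$ or $\M_2(\HH)$ over the reals, and that each of these contributes a bounded amount. In particular, components $\M_2(\QQ)$ never contribute. We then give negative answers to the two questions of B\"achle, Maheshwary and Margolis on the exponent of the torsion of $V/V'$: it can grow like $(\exp G)^{3/2}$. The examples come from finite $2$-groups whose Schur and Bogomolov multipliers have exponents of this size.
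\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $V=\V(\ZZ G)$ be the group of units of augmentation $1$ in $\ZZ G$. By a theorem of Cohn and Livingstone \cite{CL65}, the order of every torsion element of $V$ divides the exponent of $G$. The rank of the center $\Z(V)$ can also be read off from $G$. B\"achle, Maheshwary and Margolis \cite{BMM21} asked whether the abelianization of $V$ is controlled in the same way. Write $\rank$ for the torsion-free rank and $\exp$ for the least common multiple of the orders of the torsion elements. We consider three of their questions.
\begin{itemize}
\item[(R1)] Do $V/V'$ and $\Z(V)$ have the same rank?
\item[(E1)] Do $V/V'$ and $G/G'$ have the same exponent?
\item[(E2)] Is $\exp V/V'$ a divisor of $\exp G$?
\end{itemize}

One always has $\rank V/V'\geqslant\rank \Z(V)$ \cite[Proposition~6.1]{BJJKT}. Equality holds if $\QQ G$ has no exceptional component \cite[Theorem~6.3]{JOdRVG}. The exceptional components are the non-commutative division algebras other than totally definite quaternion algebras, and the algebras $\M_2(D)$ where $D$ is $\QQ$, an imaginary quadratic field or a definite quaternion algebra over $\QQ$. The first main theorem of \cite{BMM21} gives equality whenever the group $\mathcal B$ generated by the trivial, Bass and bicyclic units has finite index in $V$. The same paper shows that (R1) fails for a group of order $16$. Janssens, Jespers and Schnabel \cite{JJS} studied $2$-groups all of whose matrix components are $\M_2(\QQ)$. They expressed the difference of the two ranks through certain unipotent units and showed that it vanishes under a further condition on $G$.

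Our first result needs no hypothesis on $G$ or on generators of $V$. Let $\E(G)$ be the set of primitive central idempotents $e$ of $\QQ G$ such that $\RR Ge$ is isomorphic to $\M_2(\CC)$ or $\M_2(\HH)$, where $\HH$ denotes the real quaternions. These idempotents belong to the irreducible characters of degree $2$ with imaginary quadratic field of values, and to the rational-valued ones of degree $4$ with Frobenius--Schur indicator $-1$.

\begin{maintheorem}\label{thA}
For every finite group $G$,
\[\rank V/V'=\rank \Z(V)+\sum_{e\in\E(G)}\rank\, (Ve)/(Ve)'.\]
As $G$ and $e\in\E(G)$ vary, the groups $Ve$ fall into finitely many isomorphism classes. Hence the summands are bounded by an absolute constant.
\end{maintheorem}

So (R1) holds whenever $\E(G)$ is empty. This covers all groups of odd order, all dicyclic groups, all groups whose representations are realizable over $\RR$, and the whole class of $2$-groups just mentioned. It also covers $Q_{16}$ and \texttt{SmallGroup(16,3)}, which were left undecided in \cite{BMM21}. For arbitrary $G$, the finite index hypothesis of \cite{BMM21} is needed only in the components given by $\E(G)$ (Corollary~\ref{cor:B}). The main point of the proof is that a component $\M_2(\QQ)$ contributes nothing, although the image of $V$ in it is virtually free.

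No negative answer to (E1) or (E2) is recorded in \cite{BMM21}, and we know of none found since. We show that both fail by an unbounded factor.

\begin{maintheorem}\label{thB}
For every $k\geqslant1$ there is a finite $2$-group $G$ of exponent dividing $2^{2k+1}$ such that $V/V'$ has an element of order $2^{3k-2}$. The same conclusion holds for a group of exponent dividing $3\cdot2^{2k}$ which satisfies \textup{(R1)}. In particular, \textup{(E1)} and \textup{(E2)} have negative answers.
\end{maintheorem}

The torsion comes from the Bogomolov multiplier $B_0(P)$ of a subgroup $P$, that is, the Schur multiplier $H_2(P,\ZZ)$ modulo the images of the multipliers of the abelian subgroups of $P$. The link is Oliver's isomorphism $SK_1(\ZZ_pP)\cong B_0(P)$ for $p$-groups \cite{Oli88}, which was applied to unit groups of modular group algebras in \cite{GJJ}. We therefore need the following result.

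\begin{maintheorem}\label{thC}
For every $k\geqslant1$ there is a finite $2$-group $P$ of exponent dividing $2^{2k}$ such that $B_0(P)$, and hence also $H_2(P,\ZZ)$, has an element of order $2^{3k-2}$.
\end{maintheorem}

Bayes, Kautsky and Wamsley \cite{BKW} and Vaughan-Lee \cite{VL20} found $p$-groups with $\exp H_2(P,\ZZ)=p\exp P$. Computational evidence for the ratio $4$ is given in \cite{VL21}, and \cite{XZ} contains recent work on these exponents. Theorem~\ref{thC} refutes the conjecture that $\exp H_2(P,\ZZ)$ divides $p\exp P$ \cite[Conjecture~3]{AT} and the conjecture that $\exp B_0(P)$ divides $\exp P$ \cite[Conjecture~1.3]{Mor19}. We know of no earlier family in which either ratio is unbounded. The idea of imposing a surface relation is taken from \cite{BKW,VL20}, where the genus is two. We let the genus grow, and no computer calculation is needed.

Section~\ref{sec:prelim} collects facts on arithmetic groups. Theorem~\ref{thA} is proved in Section~\ref{sec:rank}, Theorem~\ref{thC} in Section~\ref{sec:mult} and Theorem~\ref{thB} in Section~\ref{sec:torsion}. Section~\ref{sec:rems} contains two further examples and says what remains open.

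\section{Preliminaries}\label{sec:prelim}

We write $[u,v]=uvu^{-1}v^{-1}$, and $X_p=X\otimes\ZZ_p$ for a ring $X$. For a subring $X$ of a semisimple algebra, $\SL_1(X)$ is the group of units of $X$ with reduced norm $1$ in every simple component.

For a primitive central idempotent $e$ of $\QQ G$ put
\[\Gamma=\SL_1(\ZZ G)\leqslant V,\qquad \Gamma_e=\{u\in\Gamma\mid u(1-e)=1-e\}.\]
The group $\Gamma_e$ is normal in $V$. As $|G|e\in\ZZ G$, it projects isomorphically onto a subgroup of finite index in $\SL_1(\ZZ Ge)$. So $\prod_e\Gamma_e$ has finite index in $\Gamma$. Moreover, $V$ is finitely generated and $\Z(V)\Gamma$ has finite index in $V$ \cite[Chapter~5]{JdR}.

Galois conjugate characters have the same degree and the same indicator. Hence $\RR Ge\cong\M_d(\mathbb D)^t$ for some $d$, $t$ and $\mathbb D\in\{\RR,\CC,\HH\}$. We call $t(d-1)$ the \emph{real rank} of $e$. It is $0$ exactly when $\QQ Ge$ is a field or a totally definite quaternion algebra. It is $1$ exactly when $e\in\E(G)$ or $\RR Ge\cong\M_2(\RR)$. In the last case $Ge$ is dihedral, so it contains a non-central involution, and $\QQ Ge\cong\M_2(\QQ)$. Note that idempotents of real rank at most $1$ belong to characters of degree $1$, $2$ or $4$.

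We use two standard theorems.
\begin{itemize}
\item[(SA)] \emph{Strong approximation} \cite[Theorem~7.12]{PR}. If $A$ is a product of components of $\QQ G$ of positive real rank, then $\SL_1(A)$ is dense in $\SL_1(A\otimes\mathbb A)$, where $\mathbb A$ is the ring of finite adeles of $\QQ$.
\item[(M)] If $e$ has real rank at least $2$, then $\Gamma_e$ has finite abelianization. This follows from Margulis' normal subgroup theorem \cite[Chapter~VIII]{Mar}, and it includes division algebras.
\end{itemize}

The next fact is also well known.

\begin{lemma}\label{lem:open}
Let $A$ be a finite-dimensional semisimple $\QQ_p$-algebra and $W$ an open subgroup of $\U(A)$. Then $W'$ is open in $\SL_1(A)$.
\end{lemma}

\begin{proof}
Choose $w_1,\dots,w_m\in W$ spanning $A$. The analytic map $W^m\to\SL_1(A)$, $(u_i)\mapsto\prod[w_i,u_i]$, has differential $(y_i)\mapsto\sum(w_iy_iw_i^{-1}-y_i)$ at the identity. The image of the differential is the span of all $xy-yx$, which is the Lie algebra of $\SL_1(A)$. So $W'$ contains a neighborhood of $1$.
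\end{proof}

\section{The image of the unit group in a simple component}\label{sec:rank}

\subsection{Lifting units}
Lifting units by strong approximation is a classical technique when $\QQ G$ has no totally definite quaternion component, see for instance \cite{MOV}. To remove this restriction we use commutators which are trivial in all such components.

Let $J$ be the ideal of $\ZZ G$ generated by the elements $(g+g^{-1})h-h(g+g^{-1})$ with $g,h\in G$. Let $S$ be the unital subring generated by $J$ and all $g+g^{-1}$. Fix $e$ of positive real rank, put $\Lambda=\ZZ Ge$ and $T=Se$, and let $K_p$ be the closure of $[\U(T_p),\U(\Lambda_p)]$ in $\SL_1(\Lambda_p)$. These objects depend only on the algebra $\QQ Ge$ and its subgroup $Ge$.

\begin{proposition}\label{prop:lift}
If $\gamma\in\QQ Ge$ lies in $K_p$ for every prime $p$, then $\gamma\in\Gamma e$.
\end{proposition}

\begin{proof}
Let $f$ be the sum of the primitive central idempotents of real rank $0$. In a totally definite quaternion algebra, a unit $g$ of finite order has reduced norm $1$, so $g+g^{-1}$ is its reduced trace. Hence $Jf=0$ and $Sf$ is central in $\QQ Gf$.

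The rings $S_p$ and $\ZZ_pG$ are semilocal, so the surjections $S_p\to T_p$ and $\ZZ_pG\to\Lambda_p$ are surjective on units. A commutator of a unit of $S_p$ with a unit of $\ZZ_pG$ lies in the compact group $\{x\in\SL_1(\ZZ_pG)\mid xf=f\}$. So this group contains an element $x_p$ with $x_pe=\gamma$.

Put $A=\QQ G(1-e-f)$. The set of all $(y_p)\in\SL_1(A\otimes\mathbb A)$ with $\gamma+f+y_p\in\ZZ_pG$ for every $p$ is open, and it contains $(x_p(1-e-f))_p$. By (SA) it contains some $y\in\SL_1(A)$. Then $\gamma+f+y$ lies in $\ZZ G$ and has reduced norm $1$, so it belongs to $\Gamma$.
\end{proof}

\subsection{The components $\M_2(\QQ)$}

\begin{proposition}\label{prop:M2}
If $\QQ Ge\cong\M_2(\QQ)$, then $\pm Ve$ has a subgroup of finite index generated by involutions. In particular, $\Hom(Ve,\QQ)=0$.
\end{proposition}

\begin{proof}
An integral matrix $\mat abc{-a}$ of determinant $-1$ is an involution and acts on the upper half plane as a reflection. Its mirror is the semicircle with endpoints $(a\pm1)/c$ if $c\neq0$, and the line $\operatorname{Re}z=-b/2a$ if $c=0$. Suppose that we have finitely many such reflections, that two of the mirrors are vertical lines, and that the closed diameters of the others cover the interval between these lines. The region between the lines and above the semicircles then has finite area. It meets every orbit of the group generated by the reflections: take a point of the orbit nearest to a fixed interior point of the region. So this group has finite index in $\GL_2(\ZZ)$. It suffices to find such reflections in $\pm Ve$.

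The group $Ge$ is dihedral of order $6$, $8$ or $12$. In the last case we may replace $G$ by the preimage of a dihedral subgroup of order $6$. Let $E_{ij}(t)$ denote the elementary matrices and put $\delta=\diag(-1,1)$, so that
\begin{equation}\label{eq:elem}
[\delta,E_{ij}(t)]=E_{ij}(-2t).
\end{equation}
It follows that $K_p=\SL_2(\ZZ_p)$ whenever $p$ is odd and $T_p=\M_2(\ZZ_p)$.

\smallskip
\emph{Order $6$.} We may assume that $Ge$ is generated by $x=\mat110{-1}$ and $y=\mat11{-3}{-2}$. Then $\Lambda$ consists of the integral matrices whose lower left entry is divisible by $3$. The ideal $Je$ contains $2(xy-yx)=2\mat{-3}{-1}63$. The last matrix has determinant $-3$ and generates the radical of $\Lambda_3$. So $T_p=\M_2(\ZZ_p)$ for $p\geqslant5$, $T_2$ contains $2\M_2(\ZZ_2)$, and $T_3$ contains the radical of $\Lambda_3$.

By \eqref{eq:elem}, $K_2$ contains $E_{12}(2\ZZ_2)$ and $E_{21}(2\ZZ_2)$. It also contains $\diag(t,t^{-1})=[\diag(t,1),\mat0110]$ for $t\in\U(\ZZ_2)$. Hence it contains the principal congruence subgroup of level $2$. Again by \eqref{eq:elem}, $K_3$ contains $E_{12}(\ZZ_3)$ and $E_{21}(3\ZZ_3)$. These generate the group of all matrices in $\SL_2(\ZZ_3)$ which are upper unitriangular modulo $3$. By Proposition~\ref{prop:lift}, $\pm Ve$ contains every element of $\SL_1(\Lambda)$ congruent to $1$ modulo $2$.

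The group $Ge$ maps isomorphically onto $\GL_2(\mathbb F_2)$. So a reflection $s\in\Lambda$ with $s\not\equiv1\bmod2$ is congruent modulo $2$ to a reflection $h\in Ge$, and $s=h\cdot h^{-1}s\in\pm Ve$. We take
\[\mat110{-1},\qquad\mat1{-1}0{-1},\qquad\mat{-1}031,\qquad\mat103{-1}.\]
Their mirrors are the lines $\operatorname{Re}z=\mp\frac12$ and the semicircles over $[-\frac23,0]$ and $[0,\frac23]$, as required.

\smallskip
\emph{Order $8$.} We may assume that $Ge$ is generated by $x=\diag(1,-1)$ and $y=\mat0110$. Then $\Lambda$ has basis $1,x,y,xy$, and $\Lambda/2\Lambda$ is commutative. The ring $T$ contains $2x$, $2y$ and $2(xy-yx)\Lambda=4\Lambda$. So $K_p=\SL_2(\ZZ_p)$ for odd $p$.

For $j\geqslant2$ put $L_j=\SL_1(\Lambda_2)\cap(1+2^j\Lambda_2)$, and call $\lambda\bmod2\Lambda_2$ the label of $1+2^j\lambda\in L_j$. The determinant condition makes the trace of $\lambda$ divisible by $4$. So the label embeds $L_j/L_{j+1}$ in the $\mathbb F_2$-span of $x,y,xy$. Squaring maps $L_j$ to $L_{j+1}$ and preserves labels. For $u\in\U(\Lambda_2)$ we have
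\[[u,1+2x]\equiv1+2(uxu^{-1}-x)\bmod8\Lambda_2,\]
and likewise with $y$ in place of $x$. Hence $[y,1+2x]$, $[x,1+2y]$ and $[1+x+y,1+2x]$ lie in $K_2\cap L_2$ and have labels $x$, $y$ and $x+y+xy$. As $K_2$ is closed, it contains $L_2$.

By Proposition~\ref{prop:lift}, $Ve$ contains every reflection congruent to $\pm x$ or $\pm y$ modulo $4\Lambda$. Write $(a,b,c)$ for $ax+by+cxy=\mat a{b+c}{b-c}{-a}$. The reflections $(1,0,0)$ and $(1,-4,-4)$ have mirrors $\operatorname{Re}z=0$ and $\operatorname{Re}z=4$. The diameters of the following mirrors cover $[0,4]$.
\[
\begin{array}{c|cccccc}
\text{reflection}&(0,1,0)&(4,-1,-4)&(7,-4,-8)&(9,-8,-12)&(8,-9,-12)&(4,-7,-8)\\ \hline
\text{diameter}&[-1,1]&[1,5/3]&[3/2,2]&[2,5/2]&[7/3,3]&[3,5]
\end{array}
\]
All eight reflections satisfy the congruence condition.
\end{proof}

\subsection{The rank}

\begin{proof}[Proof of Theorem~\ref{thA}]
Let $Z_0$ be a torsion-free subgroup of finite index in $\Z(V)$. Central elements of $\Gamma$ have finite order, so $Z_0\times\prod_e\Gamma_e$ is a normal subgroup of finite index in $V$. Restriction therefore gives
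\[\Hom(V,\QQ)\cong\Hom(Z_0,\QQ)\oplus\bigoplus_e\Hom(\Gamma_e,\QQ)^V.\]
The summand of $e$ vanishes in real rank $0$, where $\Gamma_e$ is finite, and in real rank at least $2$, by (M). In real rank $1$ the center of $\QQ Ge$ is $\QQ$ or imaginary quadratic. So $\Gamma_ee$ has finite index in $Ve$, and the summand is $\Hom(Ve,\QQ)$. The formula now follows from Proposition~\ref{prop:M2}.

Let $e\in\E(G)$. Then $Ge$ embeds in $\GL_{16}(\QQ)$, so its order is bounded, and there are only finitely many pairs $(\QQ Ge,Ge)$ up to isomorphism. Fix one. We may realize $Ge$ by unitary matrices in $\M_2(\CC)$ or $\M_2(\HH)$. The elements $(g+g^{-1})e$ then span the hermitian matrices over $\RR$, so they are not all central. Thus $Je\neq0$, and $T$ has finite index in $\Lambda$.

By Lemma~\ref{lem:open}, each $K_p$ is open in $\SL_1(\Lambda_p)$. For almost all $p$, the ring $T_p=\Lambda_p$ is a product of matrix rings over discrete valuation rings in which $2$ is invertible, and then $K_p=\SL_1(\Lambda_p)$. So the elements of $\QQ Ge$ lying in every $K_p$ form a subgroup $\Delta$ of finite index in $\SL_1(\Lambda)$, and hence in $\U(\Lambda)$. It depends only on the chosen pair. Proposition~\ref{prop:lift} gives $\Delta\leqslant Ve\leqslant\U(\Lambda)$, which leaves finitely many possibilities for $Ve$.
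\end{proof}

The hypothesis of the next statement is satisfied if $\mathcal B$ has finite index in $V$.

\begin{corollary}\label{cor:B}
If $(\mathcal B\cap\Gamma)e$ has finite index in $Ve$ for every $e\in\E(G)$, then \textup{(R1)} holds for $G$.
\end{corollary}

\begin{proof}
It is shown in \cite[Section~3]{BMM21} that the images of $\mathcal B$ in $V/V'$ and in $K_1(\ZZ G)$ both have the same rank as $\Z(V)$. The image of $\Gamma$ in $K_1(\ZZ G)$ lies in the finite group $SK_1(\ZZ G)$. So $\mathcal B\cap\Gamma$ has finite image in $V/V'$. Every homomorphism $Ve\to\QQ$ therefore vanishes on $(\mathcal B\cap\Gamma)e$, and hence is zero.
\end{proof}

\section{Multipliers of large exponent}\label{sec:mult}

\subsection{Surface data}
Let $F$ be free on $x_1,\dots,x_{2g}$, where $g\geqslant1$. Put $r=\prod_{i=1}^g[x_{2i-1},x_{2i}]$ and let $N$ be the normal closure of $r$. For $R\leqslant F$, we write $R^2$ for the subgroup generated by the squares of the elements of $R$.

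\begin{definition}
A \emph{datum} $(F,R,\chi)$ consists of such a group $F$, a normal subgroup $R\geqslant N$ for which $P=F/R$ is a finite $2$-group, and a homomorphism $\chi\colon R\to\QQ/\ZZ$ invariant under conjugation by $F$. For powers $m,n$ of $2$, the datum has \emph{type} $(m,n)$ if $\exp P$ divides $m$ and $\chi(r)$ has order $n$. It is \emph{unramified} if $\chi([u,v])=0$ for all $u,v\in F$ with $[u,v]\in R$.
\end{definition}

The group $B_0(P)$ is the quotient of $R\cap F'$ by the subgroup generated by the commutators lying in $R$ \cite{Mor12}. So for an unramified datum of type $(m,n)$, the order of $r$ in $B_0(P)$ is a multiple of $n$.

Let $q\in\{2,4\}$ divide $m$. To \emph{add a handle of order $q$}, adjoin free generators $a,b$ to $F$, obtaining $F^+$ and $r^+=r[a,b]$. Map $F^+$ onto $P^+=P\times C_q$ by sending $F$ to $P$ as before, $a$ to $1$, and $b$ to a generator of $C_q$. Let $R^+$ be the kernel. The retraction $\pi\colon F^+\to F$ killing $a$ and $b$ maps $R^+$ to $R$ and $r^+$ to $r$. Thus $(F^+,R^+,\chi\circ\pi)$ is again of type $(m,n)$, and it is unramified if the original datum is.

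We shall alternate two constructions, each of which doubles $m$. The first doubles $n$ and makes the datum unramified. The second starts from an unramified datum and multiplies $n$ by four.

\subsection{Dividing by two}

\begin{proposition}\label{prop:two}
If there is a datum of type $(m,n)$ with $m\geqslant2$, then there is an unramified datum of type $(2m,2n)$.
\end{proposition}

\begin{proof}
After adding handles of order $2$, we may assume that $2mn$ divides $|P|$ and that $P$ has a central subgroup $C_2^3$. Fix $\theta\in\QQ/\ZZ$ of order $2n$ with $2\theta=\chi(r)$.

The group $F/[N,F]$ is the central extension of the surface group $F/N$ by $\langle r\rangle\cong\ZZ$ with Euler number $1$. If $N\leqslant L\leqslant F$ and $[F:L]=j$, then $L/N$ is again the fundamental group of a closed orientable surface, and $L/[N,F]$ has Euler number $j$. So the abelianization of $L/[N,F]$ is the product of a free abelian group and a cyclic group of order $j$ generated by $r$. This gives:
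\begin{itemize}
\item[($*$)] If $R\leqslant L\leqslant F$ and $2n$ divides $[F:L]$, then every homomorphism $L\to\QQ/\ZZ$ extending $\chi$ equals $2\psi$ for a homomorphism $\psi$ with $\psi([N,F])=0$ and $\psi(r)=\theta$.
\end{itemize}
Apply this to $L=R$, and let $\chi_1$ be the restriction of $\psi$ to $R_1=R^2N$. It is the unique homomorphism on $R_1$ which sends $u^2$ to $\chi(u)$ for $u\in R$ and every conjugate of $r$ to $\theta$. So it is $F$-invariant. As $R/R_1$ is a finite elementary abelian $2$-group, $(F,R_1,\chi_1)$ has type $(2m,2n)$.

Let $[u,v]\in R_1$ and $L=\langle u,v\rangle R$. We claim that the abelian group $L/R$ is cyclic. Otherwise there is an epimorphism $\kappa\colon L/R\to C_2\times C_2$. As $L/R$ has two generators, some central involution $t$ of $P$ lies outside it, and $\kappa$ extends to $L/R\times\langle t\rangle$. Consider the class in $H^2(C_2\times C_2,\mathbb F_2)$ defining the dihedral group $D_8$. Its pull-back to $L/N$ is restricted from an orientable surface group containing $L/N$ with index $2$, so it is zero. Hence $\kappa$ lifts to a homomorphism $L/N\to D_8$. This maps $R$ into the center, so it kills $R_1$. But it maps $u,v$ to generators of $D_8$, contradicting $[u,v]\in R_1$.

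So $L/R$ is cyclic of order at most $m$, and $2n$ divides $[F:L]$. Since $\chi$ is invariant, $L/\ker\chi$ is abelian, and $\chi$ extends to $L$. The homomorphism $\psi$ on $L$ given by ($*$) agrees with $\chi_1$ on $R_1$, by uniqueness. Therefore $\chi_1([u,v])=\psi([u,v])=0$.
\end{proof}

\subsection{Dividing by four}
Given a datum, write $\bar u$ for the image of $u\in F$ in $P$. Let $C$ be the free left $\ZZ P$-module with basis $e_1,\dots,e_{2g}$, and let $d\colon F\to C$ be the Fox derivation, defined by $dx_i=e_i$ and $d(uv)=du+\bar u\,dv$. The module map $\partial\colon C\to\ZZ P$, $e_i\mapsto\bar x_i-1$, satisfies $\partial du=\bar u-1$.

\begin{definition}
An \emph{area function} for the datum is a map $\alpha\colon F\to\QQ$, together with a $P$-invariant alternating bilinear form $\Phi\colon C\times C\to\QQ$, such that
\begin{align}
&\alpha(uv)=\alpha(u)+\alpha(v)+\Phi(du,\bar u\,dv)&&\text{for }u,v\in F,\label{eq:area}\\
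&\Phi(du,C)\subseteq\ZZ\quad\text{and}\quad\alpha(u)+\ZZ=\chi(u)&&\text{for }u\in R.\label{eq:integral}
\end{align}
\end{definition}

Equation \eqref{eq:area} is modeled on the multiplication in a Heisenberg group. For any invariant $\Phi$, its last term is a $2$-cocycle on the free group $F$. So it has a unique solution $\alpha$ with prescribed values on the generators.

\begin{lemma}\label{lem:area}
Every unramified datum has an area function.
\end{lemma}

\begin{proof}
Pushing out along $\chi$ gives a central extension $\widetilde P$ of $P$ by $\QQ/\ZZ$ and a homomorphism $\eta\colon F\to\widetilde P$ extending $\chi$. Commuting elements of $P$ have commuting preimages, since the datum is unramified. Choose a preimage of order $2$ for one involution in each conjugacy class of involutions, and transport it by conjugation. This is well defined by the preceding remark. We can thus choose a set-theoretic section $\sigma\colon P\to\widetilde P$ with
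\[\sigma(1)=1,\qquad\sigma(h^{-1})=\sigma(h)^{-1},\qquad\sigma(h^{-1}th)=\sigma(h)^{-1}\sigma(t)\sigma(h)\]
for all $h\in P$ and all involutions $t$. Let $c(h,k)=\sigma(h)\sigma(k)\sigma(hk)^{-1}\in\QQ/\ZZ$ be its cocycle. Define a bilinear form on $\ZZ P$ by $\omega(h,k)=c(h,h^{-1}k)$. The first two properties of $\sigma$ show that $\omega$ is alternating and that $\omega(1,k)=0$. The cocycle identity gives
\[\omega(lh,lk)=\omega(h,k)+c(l,k)-c(l,h),\]
so $\omega$ is $P$-invariant on the augmentation ideal $I$. Also
\begin{equation}\label{eq:cup}
\omega(h-1,h(k-1))=c(h,k).
\end{equation}

Let $t$ be an involution. The map $y\mapsto\omega(y,ty)$ is additive on $I$, as $\omega$ is invariant and alternating there. By the third property of $\sigma$ and the cocycle identity, its value at $h-1$ is
\[\omega(h,th)+\omega(t,h)=c(t,h)+c(t,th)=c(t,t)=0.\]
Hence $\omega(y,ty)=0$ for all $y\in I$.

Now $P$ permutes the $\ZZ$-basis $\{he_i\}$ of $C$ freely. If an element of $P$ interchanges two distinct basis vectors $y,y'$, it is an involution, and so $\omega(\partial y,\partial y')=0$. Put $\Phi(y,y')=0$ for these pairs and for $y=y'$. The remaining $P$-orbits of ordered pairs of basis vectors are matched in twos by reversing the order. On each two matched orbits choose opposite rational lifts of $\omega(\partial y,\partial y')$. This defines an invariant alternating form $\Phi$ with $\Phi(y,y')+\ZZ=\omega(\partial y,\partial y')$ for all $y,y'\in C$. In particular, $\Phi(du,C)\subseteq\ZZ$ for $u\in R$.

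Write $\eta(u)=\beta(u)\sigma(\bar u)$ with $\beta(u)\in\QQ/\ZZ$. Then $\beta(uv)=\beta(u)+\beta(v)+c(\bar u,\bar v)$, and $\beta=\chi$ on $R$. Let $\alpha$ be a solution of \eqref{eq:area} which lifts $\beta$ on the generators. By \eqref{eq:cup} it lifts $\beta$ everywhere.
\end{proof}

\begin{lemma}\label{lem:handles}
Suppose that a datum has an area function. After adding three handles of order $4$, it has one with $\Phi(dr,C)\subseteq4\ZZ$.
\end{lemma}

\begin{proof}
Regard elements of $C$ as rows. Let $*$ denote transposition combined with the inversion of group elements, and let $\tau$ be the coefficient of $1$. Invariant alternating forms are exactly those given by $\Phi(y,y')=\tau(yMy'^*)$, with $M$ a matrix over $\QQ P$ and $M^*=-M$. Take $M$ for the given area function, and put $\rho=dr$ and $w=\rho M$. By \eqref{eq:integral}, $w$ has entries in $\ZZ P$. The element $w\rho^*=\rho M\rho^*$ of $\ZZ P$ is negated by $*$, so
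\[w\rho^*=\xi-\xi^*\qquad\text{for some }\xi\in\ZZ P.\]

Add handles $(a_i,b_i)$ for $i=1,2,3$. In $\ZZ P^+$ consider the central elements
\[\lambda_i=1-b_i,\qquad\mu_i=b_i+2b_i^2+3b_i^3,\qquad\nu_i=1+b_i+b_i^2+b_i^3,\qquad\nu=\nu_1\nu_2\nu_3.\]
They satisfy $\lambda_i\mu_i=\nu_i-4$ and $\nu_i^*=\nu_i$. We give the index $0$ to the block of the old coordinates and the index $i$ to the coordinate of $a_i$. The coordinates of the $b_i$ are zero in all rows and matrices below, and we omit them. Then $\rho^+=dr^+=(\rho,\lambda_1,\lambda_2,\lambda_3)$.

The retraction $\pi$ induces a map from the new module $C^+$ to $C$ which is compatible with $d$. The pull-back of $\Phi$ has the matrix $\nu M$, placed in the block $(0,0)$. Together with $\alpha\circ\pi$, it is an area function for the new datum. Let $X$ be the matrix over $\ZZ P^+$ whose only non-zero blocks are
\[X_{30}=\nu_1\nu_2\mu_3w,\qquad X_{31}=\mu_1^*\nu_2\mu_3\xi^*,\qquad X_{32}=-\nu_1\mu_2^*\mu_3\xi,\qquad X_{12}=\mu_1\mu_2^*\nu_3\xi.\]
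Modulo $4$ we obtain
\begin{align*}
\rho^+X&\equiv\bigl(\nu w,\ \mu_1^*\nu_2\nu_3\xi^*,\ 0,\ 0\bigr),\\
\rho^+X^*&\equiv\bigl(0,\ \mu_1^*\nu_2\nu_3\xi^*,\ 0,\ \nu_1\nu_2\mu_3^*(\rho w^*+\xi-\xi^*)\bigr).
\end{align*}
The last entry is zero, because $\rho w^*=\xi^*-\xi$. So $M^+=\nu M-X+X^*$ satisfies $(M^+)^*=-M^+$ and $\rho^+M^+\equiv0\bmod4$.

Let $\Phi^+$ be the form with matrix $M^+$, and let $\alpha^+$ be the corresponding solution of \eqref{eq:area} which agrees with $\alpha\circ\pi$ on the generators. Modulo $\ZZ$ these coincide with the pull-backs of $\Phi$ and $\alpha$. So \eqref{eq:integral} still holds.
\end{proof}

\begin{proposition}\label{prop:four}
If there is an unramified datum of type $(m,n)$ with $m\geqslant4$ and $n\geqslant2$, then there is a datum of type $(2m,4n)$.
\end{proposition}

\begin{proof}
By the two lemmas we may assume that there is an area function with $\Phi(dr,C)\subseteq4\ZZ$. Put $R_1=R^2N$. Then $d(R_1)$ lies in the submodule $D=2d(R)+\ZZ P\,dr$, and
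\[\Phi(C,D)\subseteq2\ZZ,\qquad\Phi(D,D)\subseteq4\ZZ.\]
By \eqref{eq:area} and the second inclusion, $\chi_1(u)=\alpha(u)/4+\ZZ$ defines a homomorphism on $R_1$.

Let $u\in R_1$, $v\in F$ and $u'=vuv^{-1}$, so that $du'=\bar v\,du$. Applying \eqref{eq:area} to both sides of $u'v=vu$ gives
\[\alpha(u')+\Phi(du',dv)=\alpha(u)+\Phi(dv,du').\]
As $\Phi$ is alternating, $\alpha(u')-\alpha(u)=2\Phi(dv,du')$, which lies in $4\ZZ$ by the first inclusion. So $\chi_1$ is $F$-invariant. Finally, $4\chi_1(r)=\chi(r)$ has order $n\geqslant2$, so $\chi_1(r)$ has order $4n$. Thus $(F,R_1,\chi_1)$ has type $(2m,4n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
The datum $(F,F,0)$ has type $(2,1)$, so Proposition~\ref{prop:two} gives an unramified datum of type $(4,2)$. Applying Proposition~\ref{prop:four} and then Proposition~\ref{prop:two} turns an unramified datum of type $(m,n)$ into one of type $(4m,8n)$. By induction there is an unramified datum of type $(2^{2k},2^{3k-2})$.
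\end{proof}

\section{Torsion in the abelianization}\label{sec:torsion}

Let $P$ be a finite $p$-group, and let $SK_1(\ZZ_pP)$ be the kernel of $K_1(\ZZ_pP)\to K_1(\QQ_pP)$. Oliver \cite[Chapter~8]{Oli88} constructed an isomorphism
\begin{equation}\label{eq:oliver}
SK_1(\ZZ_pP)\cong B_0(P),
\end{equation}
natural in $P$. Since $\ZZ_pP$ is local, every class in $SK_1(\ZZ_pP)$ is represented by an element of $\SL_1(\ZZ_pP)$. We now turn such classes into torsion elements of $V/V'$.

\begin{proposition}\label{prop:torsion}
Let $P$ be a $p$-subgroup of $G$ such that $P'$ lies in the kernel of every irreducible character of $G$ of degree $2$ or $4$. If the class of $s\in\SL_1(\ZZ_pP)$ in $K_1(\ZZ_pG)$ has order $n$, then $V/V'$ has an element of order $n$.
\end{proposition}

\begin{proof}
Let $\varepsilon$ be the sum of the primitive central idempotents of $\QQ G$ belonging to characters of degree $1$, $2$ or $4$. The element $s$ has determinant $1$ in every representation of $P$ over $\overline{\QQ}_p$. Hence $s\in\SL_1(\ZZ_pG)$, and $s$ maps to $1$ in $\ZZ_p[P/P']$. By the hypothesis, $s\varepsilon=\varepsilon$.

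Put $A=\QQ G(1-\varepsilon)$ and $W=\U(\ZZ_pG)$. Consider the set of $(y_\ell)\in\SL_1(A\otimes\mathbb A)$ such that $\varepsilon+y_p\in sW'$ and $\varepsilon+y_\ell\in\ZZ_\ell G$ for all primes $\ell\neq p$. It is open by Lemma~\ref{lem:open}. It is non-empty, as we may take $y_p=s(1-\varepsilon)$ and $y_\ell=1-\varepsilon$. By (SA) it contains some $y\in\SL_1(A)$. Then $u=\varepsilon+y$ lies in $\Gamma$ and has the same class as $s$ in $K_1(\ZZ_pG)$.

A positive power of $u$ lies in the product of the groups $\Gamma_e$ with $e\varepsilon=0$. All these $e$ have real rank at least $2$. By (M), the image of $u$ in $V/V'$ has finite order. This order is a multiple of $n$, because $V\to K_1(\ZZ_pG)$ factors through $V/V'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
Take $P$ from Theorem~\ref{thC}. Let $Q$ be $C_2\times C_2$ or $C_3$, and let $G=P\wr Q$ be the regular wreath product. Its exponent divides $2^{2k+1}$ or $3\cdot2^{2k}$, respectively. Identify $P$ with the first factor of the base group $H$.

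Let $\psi$ be an irreducible character of $G$ which is non-trivial on $P'$. An irreducible constituent of $\psi|_H$ has $j\geqslant1$ non-linear tensor factors. Its stabilizer in $Q$ permutes these $j$ positions freely, so it has order at most $j$. By Clifford's theorem,
\[\psi(1)\geqslant2^j|Q|/j\geqslant2|Q|>4.\]
So Proposition~\ref{prop:torsion} applies.

By \eqref{eq:oliver} there is $s\in\SL_1(\ZZ_2P)$ whose class in $K_1(\ZZ_2P)$ has order $2^{3k-2}$. The restriction map $K_1(\ZZ_2G)\to K_1(\ZZ_2H)$ sends the class of $s$ to that of $\prod_{q\in Q}qsq^{-1}$. As $s$ has augmentation $1$, the projection $H\to P$ sends this product back to $s$. So the class of $s$ in $K_1(\ZZ_2G)$ also has order $2^{3k-2}$, and $V/V'$ has an element of this order.

If $Q=C_3$, every irreducible character degree of $G$ is a cube or a multiple of $3$. Then $\E(G)$ is empty, and (R1) holds by Theorem~\ref{thA}.
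\end{proof}

\section{Remarks}\label{sec:rems}

\begin{remark}
Theorem~\ref{thA} bounds $\rank V/V'-\rank\Z(V)$ by a constant times $|\E(G)|$, and this linear growth is attained. Let $H=\langle a,b\mid a^8=b^2=1,\ bab=a^5\rangle$. Then $\E(H)$ has one element $e_0$, and the difference of the ranks is $1$ by \cite[Section~5]{BMM21}. For $G=H\times C_2^n$, the $2^n$ characters of $C_2^n$ give retractions $\ZZ G\to\ZZ H$. They show that $\pm Ve\cong\pm\V(\ZZ H)e_0$ for each of the $2^n$ elements $e$ of $\E(G)$. So $\Z(V)$ is finite, while $V/V'$ has rank $2^n$.
\end{remark}

\begin{remark}
Question (P) of \cite{BMM21} asks whether every prime dividing $\exp V/V'$ divides $|G|$. In \cite{JJS} it is stated with $|G/G'|$ in place of $|G|$. This stronger form fails at every odd prime $p$.

Let $\widetilde P$ be the free group of class $2$ and exponent $p$ on $a,b,c,d$. Put $z=[a,b][c,d]$ and $P=\widetilde P/\langle z\rangle$. No non-trivial power of $z$ is a commutator, so $B_0(P)$ maps onto $\langle z\rangle$. The automorphism $\iota$ inverting the four generators fixes $z$. Hence $1+\iota$ is non-zero on $B_0(P)$. Let $G=P\rtimes\langle\iota\rangle$, so that $G/G'\cong C_2$. Induction to $G$ followed by restriction acts on $SK_1(\ZZ_pP)$ as $1+\iota$. By \eqref{eq:oliver}, this group therefore has non-trivial image in $K_1(\ZZ_pG)$. Irreducible characters of $G$ which are non-trivial on $P'$ have degree divisible by $p$. So $V/V'$ has an element of order $p$, by Proposition~\ref{prop:torsion}.
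\end{remark}

\begin{remark}
We do not decide (P) in its original form, and we do not determine which $e\in\E(G)$ give a non-zero summand in Theorem~\ref{thA}. The proof of Proposition~\ref{prop:four} is special to the prime $2$, so (E2) for groups of odd order is also left open.
\end{remark}

\end{document}
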